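\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\newcommand\bd{\mathbf d}
\newcommand\bc{\mathbf c}
\newcommand\be{\mathbf e}
\newcommand\F{\mathbb F}
\newcommand\cD{\mathcal D}
\newcommand\cN{\mathcal N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The No-Gap Theorem for Dimension Types]{The No-Gap Theorem for Dimension Types, and Accessible Modules in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite dimensional algebra over an algebraically closed field of arbitrary characteristic. We show that from the dimension vector of any non-simple indecomposable $A$-module one can subtract a unit vector and obtain again the dimension vector of an indecomposable. Hence, for connected $A$, these vectors form a connected set. This answers a question of Moore and Schmidmeier and refines Bongartz' No-Gap Theorem. Ringel has asked whether an indecomposable module of length $n>1$ has an indecomposable submodule or factor module of length $n-1$. In characteristic $p$ we prove that it does, except possibly when its dimension vector is congruent modulo $p$ to a unit vector. Over finite fields which are large compared with $n$ there is no exception. We also show that if a dimension vector carries infinitely many indecomposables, then so does each of its multiples. All results hold for modules with a chain of submodules.
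\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, $A$ a finite dimensional $k$-algebra, and $m\geq0$. A {\it system} $X=(V,V_1,\dots,V_m)$ consists of a finite dimensional $A$-module $V$ and submodules $V_1\subset\dots\subset V_m\subset V$. Morphisms are module maps which send each $V_i$ into its counterpart. For $m=0$ a system is just a module. For $A=k[T]/(T^h)$ and $m=2$ we obtain the category $\mathcal S(h)$ of nilpotent operators with two invariant subspaces studied in \cite{ms}.

\subsection{Systems and their neighbors}

Systems are modules over a triangular matrix algebra, so the Krull-Remak-Schmidt theorem applies. The words length, submodule, socle and radical will always refer to $V$, while direct sums and indecomposability refer to the whole system. We write $|X|$ for the length.

A submodule $U\subset V$ gives rise to systems $U$ and $X/U$, with chains $V_i\cap U$ and $(V_i+U)/U$. By the modular law, a subquotient carries a well defined chain. The {\it dimension type} of $X$ lists the dimension vectors of $V_1,V_2/V_1,\dots,V/V_m$. It is the sum of the types of $U$ and $X/U$. The types of the systems of length one are the unit vectors $\be_i$.

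The {\it neighbors} of a system $M$ are the systems $H$ and $M/T$, where $H$ runs through the maximal and $T$ through the simple submodules. Following Ringel \cite{r2}, we call $M$ {\it accessible} if it has length one, or if it is indecomposable and has an accessible neighbor.

\subsection{The main results}

Let $\mathcal V$ be the set of dimension types of indecomposable systems. Our main result holds in every characteristic.

\begin{theorem}\label{thm-gap}
If $\bd\in\mathcal V$ is not a unit vector, then $\bd-\be_i\in\mathcal V$ for some $i$.
\end{theorem}

It combines two theorems of independent interest. The first concerns a single system.

\begin{theorem}\label{thm-access}
Suppose $k$ has characteristic $p>0$. Let $M$ be an indecomposable system of length $n\geq2$ and type $\bd$. For some $a\geq0$, the system $M$ has a neighbor which is the direct sum of $p^a$ pairwise non-isomorphic indecomposables of one type $\bc$. If $a>0$, there are infinitely many indecomposables of type $\bc$.

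In particular, $M$ has an indecomposable neighbor if no $\bd-\be_i$ is divisible by $p$, for example if $n\not\equiv1\pmod p$.
\end{theorem}

The second one concerns families. As always, we count isomorphism classes.

\begin{theorem}\label{thm-mult}
If there are infinitely many indecomposable systems of type $\bc$, then there are infinitely many of type $r\bc$, for every $r\geq1$.
\end{theorem}

We reach Theorem~\ref{thm-access} by counting submodules. The count works over any finite ring, where systems and neighbors are defined in the same way.

\begin{theorem}\label{thm-finite}
Let $O$ be a finite commutative local ring with residue field $\F_q$, and $A$ a finite $O$-algebra. If $q-1$ does not divide $(n!)^{n+1}$, then every indecomposable system of length at most $n$ over $A$ is accessible.
\end{theorem}

\subsection{Holes but no gaps}

Moore and Schmidmeier \cite{ms} found that the set $\mathcal V$ for $\mathcal S(4)$ has holes. They discuss two general questions.

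\medskip{\it Is $\mathcal V$ connected?}

Here two points are adjacent if they differ by a unit vector. By Theorem~\ref{thm-gap}, each point of $\mathcal V$ is joined to a unit vector by a descending path in $\mathcal V$. If $m=0$, each arrow between distinct vertices $i,j$ of the quiver of $A$ yields $\be_i+\be_j\in\mathcal V$. So {\it $\mathcal V$ is connected for every connected algebra.} It is also connected for each $\mathcal S(h)$ with $h\geq2$, including the wild cases, since $(1,1,0)$ and $(0,1,1)$ occur.

\medskip{\it Is every indecomposable module accessible?}

This is Ringel's problem \cite{r2}. Theorem~\ref{thm-access} supplies the required neighbor unless the dimension vector is congruent modulo $p$ to a unit vector. We do not settle that remaining case; see Section~\ref{sec-rest}.

\subsection{Related results}

Bongartz' No-Gap Theorem \cite{b3} states that the lengths of the indecomposable modules form an interval. Ringel \cite{r2} added that each of these lengths is attained by an accessible module. The proofs pass to a minimal representation-infinite factor algebra and rely on covering theory, so they do not control a given module or dimension vector. Theorem~\ref{thm-gap} contains the No-Gap Theorem, and its proof uses no structure theory of algebras.

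Indecomposables are known to be accessible over representation-finite and tame concealed algebras \cite{b1,b2}, over special biserial algebras \cite{r3}, and when they are thin \cite{ik}. In the direction of Theorem~\ref{thm-mult}, Smal\o\ \cite{sm} showed that an infinite family in one length forces such families in arbitrarily large lengths. Bongartz \cite{b4} obtains them in all multiples of one suitably chosen vector.

Discarding non-split submodules by means of a torus, as in Lemma~\ref{lem-torus}, is the device behind the Lie algebras of indecomposables of Ringel \cite{r1} and Riedtmann \cite{rie}. The operator $D$ below comes from the adjoint action of the simple modules on these Lie algebras. Lemma~\ref{lem-start} uses Weisner's argument for M\"obius functions \cite{rota}. Passing through finite fields to find absolutely indecomposable objects follows Kac \cite{kac}.

\subsection{Organization of this paper}

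In Section~\ref{sec-finite} we work over a finite ring. We construct a function on the neighbors of $M$ which vanishes on the decomposable ones but has non-zero sum. This gives Theorem~\ref{thm-finite}.

In Section~\ref{sec-types} we prove Theorems~\ref{thm-access}, \ref{thm-mult} and \ref{thm-gap}, in this order. Section~\ref{sec-rest} treats some finite cases and describes the case that remains.

\section{Systems over a finite ring}\label{sec-finite}

Let $O$, $q$ and $A$ be as in Theorem~\ref{thm-finite}, and fix a divisor $N$ of $q-1$. All functions and all counts in this section take values in $\mathbb Z/N$. Functions on systems are constant on isomorphism classes.

\subsection{Counting submodules}

\begin{lemma}\label{lem-torus}
Let $X=X'\oplus X''$, and let $w$ be a function on the submodules of $X$ which is invariant under the automorphisms of the system $X$. Then
\[
\sum_{U\subset X}w(U)=\sum_{U'\subset X',\ U''\subset X''}w(U'\oplus U'').
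\]
\end{lemma}

\begin{proof}
The group $O^\times$ has a subgroup of order $N$ which maps injectively to $\F_q^\times$. Let its elements $\zeta$ act on $X$ as $(\zeta,1)$. If $\zeta\neq1$ stabilizes $U$, then $U$ is stable under the projection onto $X'$, since $\zeta-1$ is a unit. So the submodules not of the form $U'\oplus U''$ lie in orbits of size $N$.
\end{proof}

By induction, a semisimple module of length $t$ has $\binom ti$ submodules of length $i$. In particular, the number of simple submodules of $X$ is $s(X)=|\soc X|$.

Put $\mu(X)=(-1)^{|X|}$ if $X$ is semisimple, and $\mu(X)=0$ otherwise. Then
\begin{equation}\label{eq-mu}
\sum_{W\subset U\subset X}\mu(X/U)=0\qquad\text{for every submodule } W\neq X.
\end{equation}

A function $\varphi$ is {\it additive} if $\varphi(X'\oplus X'')=\varphi(X')+\varphi(X'')$. Its values on the indecomposables determine it, and they can be prescribed freely.

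From now on fix an indecomposable system $M$ of length $n\geq2$, and put $s=s(M)$. The letter $T$ always denotes a simple submodule, and $H$ a maximal submodule of $M$. Define
\[
\varphi^\sharp(X)=\sum_{U\subset X}\mu(X/U)\varphi(U),\qquad
D\varphi(X)=(s-s(X))\,\varphi(X)+\sum_{T\subset X}\varphi(X/T).
\]

\begin{lemma}\label{lem-add}
If $\varphi$ is additive, then $\varphi^\sharp$ vanishes on decomposable systems, and $D\varphi$ is additive.
\end{lemma}

\begin{proof}
Let $X=X'\oplus X''$ with both summands non-zero. By Lemma~\ref{lem-torus},
\[
\varphi^\sharp(X)=\sum_{U',U''}\mu(X'/U')\,\mu(X''/U'')\,\big(\varphi(U')+\varphi(U'')\big),
\]
which is zero by \eqref{eq-mu}. The same lemma gives
\begin{multline*}
\sum_{T\subset X}\varphi(X/T)=\sum_{T\subset X'}\varphi(X'/T)+s(X')\varphi(X'')\\
+\sum_{T\subset X''}\varphi(X''/T)+s(X'')\varphi(X').
\end{multline*}
Adding $(s-s(X')-s(X''))(\varphi(X')+\varphi(X''))$ yields $D\varphi(X')+D\varphi(X'')$.
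\end{proof}

\subsection{Three identities}

Let $\tr X$ be the sum of the images of all morphisms $M\to X$. We call $X$ {\it $M$-generated} if $\tr X=X$. This property passes to factor systems and to direct summands. The function
\[
\varphi_1(X)=|X|-|\tr X|
\]
is additive and vanishes on $M$-generated systems.

Let $R$ be the sum of the images of the non-invertible endomorphisms of $M$. These form a nilpotent ideal, so $R\neq M$.

\begin{lemma}\label{lem-start}
If $M/\rad M$ is not simple, then $\varphi_1^\sharp(M)=-|M/R|$.
\end{lemma}

\begin{proof}
With $t=|M/\rad M|\geq2$ we have
\[
\sum_U\mu(M/U)\,|U|=\sum_i(-1)^i\binom ti(n-i)=0.
\]
Any function on the submodules of $R$ is a linear combination of the indicator functions of the conditions ``contains $W$'', where $W\subset R$. Hence \eqref{eq-mu} gives
\[
\sum_U\mu(M/U)\,|\tr(U\cap R)|=0.
\]
For $U\neq M$, the morphisms $M\to U$ are non-invertible endomorphisms of $M$, so $\tr U=\tr(U\cap R)$. For $U=M$ we have $\tr U=M$ and $\tr(U\cap R)=R$. Thus $\sum_U\mu(M/U)\,|\tr U|=|M|-|R|$.
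\end{proof}

\begin{lemma}\label{lem-D}
For every function $\psi$,
\[
(D\psi)^\sharp(M)=\sum_{T\subset M}\psi^\sharp(M/T)-\sum_H(s-s(H))\,\psi^\sharp(H).
\]
\end{lemma}

\begin{proof}
There are $s-s(U)$ simple submodules of $M$ not contained in $U$. Interchanging sums, we get
\[
(D\psi)^\sharp(M)=\sum_T\psi^\sharp(M/T)+\sum_T\sum_{U\not\supset T}\mu(M/U)\psi(U).
\]
Fix $T$. If $U\subset H$ and $T\not\subset H$, then $M=H\oplus T$ as modules, so $\mu(M/U)=-\mu(H/U)$. If $T\not\subset U$ and $M/U$ is semisimple, the number of such $H$ is $|M/U|-|M/(U+T)|=1$. Therefore the inner sum equals $-\sum_{H\not\supset T}\psi^\sharp(H)$. Now sum over $T$.
\end{proof}

For the third identity we use the socle series, which satisfies $\soc^jU=U\cap\soc^jM$. For $U\neq M$, let $j(U)$ be the least $j$ with $\soc^jU\neq\soc^jM$. Put $d(U)=|\soc^jM|-|\soc^jU|$ for this $j$. Both integers depend only on the isomorphism class of $U$, and $1\leq d(U)\leq n$.

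\begin{lemma}\label{lem-socle}
Let $\alpha$ be additive. Suppose that $\alpha$ vanishes on $M$ and on every indecomposable $X$ with $s(X)<s$. Put
\[
\alpha^\flat(H)=-\sum_{U\subset H,\ j(U)=j(H)}\frac{n!}{d(U)}\,\mu(H/U)\,\alpha(U).
\]
Then $n!\,\alpha^\sharp(M)=\sum_H\alpha^\flat(H)$, and $\alpha^\flat(H)=0$ if $H$ is decomposable.
\end{lemma}

\begin{proof}
Let $U\subset H$ with $j(U)=j(H)=j$. Then $M=H+\soc^jM$, so
\[
\rad M\subset\rad H+\soc^{j-1}M\subset\rad H+U.
\]
Hence $M/U$ is semisimple if and only if $H/U$ is, and $\mu(M/U)=-\mu(H/U)$.

Given $U\neq M$ with $M/U$ semisimple, the $H\supset U$ with $j(H)=j(U)$ are those which do not contain $\soc^{j(U)}M$. Their number is $d(U)$. Since $\alpha(M)=0$, the formula follows.

Now let $H=H'\oplus H''$ with both summands non-zero. By Lemma~\ref{lem-torus}, only the terms $U=U'\oplus U''$ matter. If $\alpha(U)\neq0$, then $U$ has an indecomposable summand whose socle has length at least $s$. This forces $U$ to be indecomposable and to contain $\soc M$. But then $U'$ and $U''$ are both non-zero, a contradiction.
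\end{proof}

\subsection{A sum over the neighbors}

In the next statement, neighbors are indexed by the submodules $T$ and $H$, not by isomorphism classes.

\begin{proposition}\label{prop-sum}
Suppose $M/\rad M$ is not simple. There is a function $y$ on the neighbors of $M$ which vanishes on the decomposable ones and has sum $-(n!)^n\,|M/R|$.
\end{proposition}

\begin{proof}
Starting with $\varphi_1$, we construct additive functions $\varphi_i$ which vanish on $M$-generated systems and on indecomposables of length less than $i$.

Given $\varphi_i$ with $i\leq n$, define additive functions $\psi_i$ and $\alpha_i$ as follows. On an indecomposable $X$ of length $i$, put
\[
\psi_i(X)=\frac{n!}{s-s(X)}\,\varphi_i(X)\ \text{ if } s(X)<s,\qquad
\alpha_i(X)=\varphi_i(X)\ \text{ if } s(X)\geq s.
\]
All other values on indecomposables are zero. Let
\[
\varphi_{i+1}=n!\,\varphi_i-D\psi_i-n!\,\alpha_i.
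\]
This function is additive by Lemma~\ref{lem-add}, and it vanishes on $M$-generated systems. If $|X|\leq i$, then $\psi_i(X/T)=0$ for all $T$. Hence $\varphi_{i+1}$ vanishes on the indecomposables of length at most $i$.

Since $\varphi_{n+1}^\sharp(M)=0$, we obtain
\[
(n!)^n\varphi_1^\sharp(M)=\sum_{i=1}^n(n!)^{n-i}\big((D\psi_i)^\sharp(M)+n!\,\alpha_i^\sharp(M)\big).
\]
Put
\begin{align*}
y(M/T)&=\sum_i(n!)^{n-i}\,\psi_i^\sharp(M/T),\\
y(H)&=\sum_i(n!)^{n-i}\big(\alpha_i^\flat(H)-(s-s(H))\,\psi_i^\sharp(H)\big).
\end{align*}
Lemmas~\ref{lem-start}, \ref{lem-D} and \ref{lem-socle} give the sum of $y$. Lemmas~\ref{lem-add} and \ref{lem-socle} give its vanishing on decomposable neighbors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
The hypothesis on $q$ passes to smaller $n$. So by induction it suffices to find an indecomposable neighbor of $M$. If $M$ has simple top, so does every $M/T$, and we are done. Otherwise take $N=q-1$. The sum in Proposition~\ref{prop-sum} is an integer dividing $(n!)^{n+1}$, so it is non-zero modulo $N$. Hence $y$ is non-zero on some neighbor.
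\end{proof}

\section{The possible dimension types}\label{sec-types}

\subsection{Changing the field}\label{sec-field}

We may assume that $A$ is basic. The isomorphism classes of systems of type $\bd$ are then the orbits of a connected algebraic group on an affine variety. The indecomposables form a constructible subset $\Ind(\bd)$, whose formation commutes with extension of algebraically closed fields. We use two standard facts.

\begin{itemize}
\item[(F1)] An indecomposable $X$ over a separably closed field remains indecomposable over every extension field. Indeed, $\End X/\rad\End X$ is a purely inseparable field extension.
\item[(F2)] If $X$ is indecomposable over $\F_q$, then $\End X/\rad\End X=\F_{q^r}$ for some $r$. Over $\overline\F_q$, the system $X$ is the sum of $r$ pairwise non-isomorphic indecomposables, which Frobenius permutes cyclically. They are realized as summands over $\F_{q^o}$ if and only if $r$ divides $o$.
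\end{itemize}

The set $\Ind(\bd)$ consists of finitely many orbits if and only if, for each $j$, its points with $j$-dimensional orbit form a set of dimension at most $j$. This is a first order condition on the structure constants of $A$. So once $\dim A$, $m$, the lengths and $r$ are bounded, Theorems~\ref{thm-gap}--\ref{thm-mult} are first order sentences about $k$. By the Lefschetz principle it suffices to prove them for the fields $\overline\F_p$. We assume $k=\overline\F_p$ throughout this section.

\subsection{From finite fields to $\overline\F_p$}

We need the following result of Deligne and Lusztig \cite[Theorem~3.2]{dl}. Let $g$ be an automorphism of finite order of a variety $W$ over $k$. Write $g=\sigma u$, where $\sigma$ and $u$ are powers of $g$, the order of $\sigma$ is prime to $p$, and the order of $u$ is a power of $p$. Then for a prime $\ell\neq p$ the alternating traces satisfy
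\begin{equation}\label{eq-dl}
\Tr\big(g,H_c^*(W,\mathbb Q_\ell)\big)=\Tr\big(u,H_c^*(W^\sigma,\mathbb Q_\ell)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-access}]
If $M$ has simple top, any $M/T$ will do, with $a=0$. So assume that it does not. Let $P$ be the disjoint union of the varieties of simple and of maximal submodules of $M$. Write $X_z$ for the neighbor given by $z\in P$.

\medskip{\it Choices.}
Partition $P$ into finitely many locally closed subvarieties $Z$ with the following property. There is a finite \'etale Galois cover $\widetilde Z\to Z$, with group $G_Z$, over which the family $(X_z)$ is a direct sum of families with absolutely indecomposable fibres. To obtain such a partition, decompose the generic member over a separable closure, use (F1), spread out, and apply noetherian induction.

Choose a prime $\ell>2^n$ which is different from $p$ and divides no $|G_Z|$. Then choose a finite field $\F_{q_0}$ with $\ell\mid q_0-1$ over which the following are defined:
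\begin{itemize}
\item the algebra $A$ with its simple modules, and the system $M$;
\item the covers, with their group actions and decompositions;
\item all indecomposables of those types $\bc\leq\bd$ which carry only finitely many.
\end{itemize}
For each power $q$ of $q_0$, Proposition~\ref{prop-sum} with $N=\ell$ gives a function $y\colon P(\F_q)\to\F_\ell$ whose sum is non-zero.

\medskip{\it The function $y$ counts points.}
A {\it counting function} on a variety $Z$ over $\F_{q_0}$ is one of the form
\begin{equation}\label{eq-count}
z\mapsto\sum_jc_j\cdot\#W_{j,z}(\F_q)\qquad(z\in Z(\F_q)).
\end{equation}
Here the finitely many constants $c_j\in\F_\ell$ and morphisms $W_j\to Z$ over $\F_{q_0}$ do not depend on $q$. Counting functions are closed under sums, products, pullback and summation along fibres. They include the constructible functions defined over $\F_{q_0}$.

Call a function on systems of length at most $n$ counting if it is so on every family. The invariants $|X|$, $|\tr X|$, $|\soc^jX|$ and $\mu(X)$ are constructible, hence counting. Sums of counting functions over submodules are again counting.

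The construction of $y$ involves only one further operation. It replaces a function $f$ by the additive function $f^+$ which agrees with $f$ on the indecomposables over $\F_q$. Suppose $X$ has $c$ indecomposable summands over $\F_q$. Scaling them by $\ell$-th roots of unity gives an $\ell$-group which acts by conjugation on the idempotents of $\End X$. Its fixed points are the $2^c$ evident projections. So $X$ has $2^c$ idempotent endomorphisms, modulo $\ell$.

Since $\ell>2^n$, the indicator function $\iota$ of indecomposability is a polynomial in this number. Thus $\iota$ is counting. The same group action shows that
\[
f^+(X)=\sum_{e^2=e\in\End X}\iota(eX)\,f(eX).
\]
Hence $f^+$ is counting if $f$ is. It follows that $y$ has the form \eqref{eq-count} on each $Z$. After stratifying, we may take the $W_j$ to be affine.

\medskip{\it The choice of $q$.}
Put $\widetilde W_j=W_j\times_Z\widetilde Z$. The group $G_Z$ acts freely on it. The eigenvalues of Frobenius on the spaces $H^*_c(\widetilde W_j,\overline{\mathbb Q}_\ell)$ are $\ell$-adic units. So we can choose $q$ such that all eigenvalues of the $q$-Frobenius $F$ are congruent to $1$, for all $Z$ and $j$. Since $F$ commutes with $G_Z$, the trace formula gives
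\[
\#\{w\in\widetilde W_j(k):Fw=gw\}=\Tr(g^{-1}F,H_c^*)\equiv\Tr(g^{-1},H^*_c)\pmod\ell
\]
for $g\in G_Z$. If the order of $g$ is not a power of $p$, the right hand side is zero by \eqref{eq-dl}, because the action is free.

\medskip{\it Conclusion.}
Write $z$ for the image in $Z$ of a point $\tilde z\in\widetilde Z$. Then
\[
|G_Z|\sum_{z\in Z(\F_q)}y(z)=\sum_{g\in G_Z}\ \sum_{F\tilde z=g\tilde z}y(z).
\]
The inner sum equals $\sum_jc_j\,\#\{w\in\widetilde W_j(k):Fw=gw\}$. So it vanishes unless the order of $g$ is a power of $p$.

The total sum of $y$ is non-zero. Hence there are $Z$, $g$ and $\tilde z$ such that $F\tilde z=g\tilde z$, the order $o$ of $g$ is a power of $p$, and $y(z)\neq0$. The last condition says that $X_z$ is indecomposable over $\F_q$. The point $\tilde z$ is rational over $\F_{q^o}$, so over this field $X_z$ splits into absolutely indecomposable summands. By (F2), their number $r$ divides $o$, so $r=p^a$. They are pairwise non-isomorphic and have the same type $\bc$.

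If $a>0$, then Frobenius moves their isomorphism classes, so they are not defined over $\F_{q_0}$. By the choice of $q_0$, there are infinitely many indecomposables of type $\bc$.
\end{proof}

\subsection{From a dimension type to its multiples\dots}

We now prove Theorem~\ref{thm-mult}. For a field $K\supset k$, a {\it $K$-system} is a system over $A\otimes_kK$. It is {\it constant} if it is isomorphic to $Z_0\otimes_kK$ for a system $Z_0$ over $k$.

Partition $\Ind(\bc)$ into finitely many irreducible, locally closed, invariant subsets, on each of which the orbit dimension is constant. In each subset the orbits are closed, and by hypothesis some subset contains two orbits. An irreducible curve in this subset through points of two orbits meets every orbit in a finite set. Let $K$ be a separable closure of the function field of the curve. The generic point yields an indecomposable $K$-system $Q$ of type $\bc$ which is not constant.

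Choose $\lambda\in K\setminus K^p$ and put $K_e=K^{p^e}$. Each $K_e$ is separably closed, $K=K_e(\lambda)$ has degree $p^e$ over $K_e$, and $\bigcap_eK_e=k$.

We will keep $G=Q^r$ as a system over $K_e$, for large $e$, and change the action of $\lambda$. Consider the ring
\[
\cD=\bigcup_e\End_{K_e}(G),
\]
where $\End_{K_e}$ denotes the $K_e$-linear endomorphisms of the system. Call $z\in\cD$ {\it admissible} if $z^{p^e}=\lambda^{p^e}$ for large $e$. Then $K_e[z]$ is a copy of $K$, with $z$ in the role of $\lambda$. It turns $G$ into a $K$-system $G_z$. This system agrees with $G$ over $K_e$ for large $e$, so it has type $r\bc$.

Let $\delta_z(f)=zf-fz$. In characteristic $p$ we have
\begin{equation}\label{eq-delta}
\delta_z^{p^e}(f)=z^{p^e}f-fz^{p^e},\qquad
\delta_z^{p^e-1}(f)=\sum_{i=0}^{p^e-1}z^ifz^{p^e-1-i}.
\end{equation}
So $\delta_z$ is locally nilpotent on $\cD$, with kernel $\End_K(G_z)$. Put
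\[
\cN=\bigcap_j\delta_z^j(\cD).
\]
By \eqref{eq-delta}, this set does not depend on the admissible element $z$. It is an ideal, because each element of $\cD$ commutes with $\lambda^{p^e}$ for large $e$.

\begin{lemma}\label{lem-central}
If an idempotent $\varepsilon\in\cD$ is central modulo $\cN$, then $\varepsilon\in\cN$ or $1-\varepsilon\in\cN$.
\end{lemma}

\begin{proof}
The operator $\delta_\lambda$ is linear for left multiplication by $K$. It is locally nilpotent and has finite dimensional kernel. So $\cD$ is an artinian $K[\delta_\lambda]$-module. The chain $\delta_\lambda^j(\cD)$ therefore stabilizes, and $\delta_\lambda(\cN)=\cN$.

Since $\delta_\lambda(\varepsilon)\in\cN$, it follows that $\varepsilon$ is congruent modulo $\cN$ to an element of $\End_K(G)$. This is a matrix ring over the local ring $\End_K(Q)$. No factor ring of it has a central idempotent other than $0$ and $1$.
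\end{proof}

\begin{lemma}\label{lem-const}
Let $z$ be admissible. Then $G_z$ has no non-zero constant direct summand.
\end{lemma}

\begin{proof}
Suppose $Z_0\otimes K$ is a summand, with $Z_0$ indecomposable. Then $Z_0$ is a summand of $Q^r$ over $k$. As $\End Z_0$ is local, there are $k$-linear morphisms $f\colon Z_0\to Q$ and $h\colon Q\to Z_0$ with $hf=1$.

By adjunction, $h$ corresponds to a $K$-linear morphism $Q\to\Hom_k(K,Z_0)$. The target is a direct sum of copies of $Z_0\otimes K$. So $h$ is a finite sum $\sum_i(1\otimes\tau_i)h_i$, with $K$-linear morphisms $h_i\colon Q\to Z_0\otimes K$ and $k$-linear maps $\tau_i\colon K\to k$.

Let $\tilde f\colon Z_0\otimes K\to Q$ extend $f$. If all $h_i\tilde f$ were in $(\rad\End Z_0)\otimes K$, then $hf$ would be in the radical. So some $h_i\tilde f$ is invertible. Hence $Q\cong Z_0\otimes K$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-idem}
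No non-zero idempotent in $\cN$ commutes with an admissible element $z$.
\end{lemma}

\begin{proof}
Suppose $\varepsilon$ is such an idempotent. Since $\cN$ is an ideal, we may assume that the summand $Z=\varepsilon G_z$ is indecomposable. Let $K$ act through $G_z$.

Fix $e$ and put $b=p^e$. Write $\varepsilon=\delta_z^{b-1}(h)$ with $h\in\varepsilon\cD\varepsilon$. Then $\delta_z^b(h)=0$, so $h$ commutes with $z^b$ and is $K_e$-linear. The morphism
\[
Z\to K\otimes_{K_e}Z,\qquad x\mapsto\sum_{i=0}^{b-1}\lambda^i\otimes h(z^{b-1-i}x)
\]
is $K$-linear. By \eqref{eq-delta} it is a section of the multiplication map, as in Higman's criterion for relative projectivity. Thus $Z$ is a summand of $K\otimes_{K_e}Z$. By (F1) and Krull-Remak-Schmidt, $Z\cong K\otimes_{K_e}Z_e$ for some $K_e$-system $Z_e$.

Consequently the ideal of the orbit closure of $Z$ is defined over every $K_e$. Its smallest field of definition is therefore $k$. The $k$-points of the closure are dense, and the orbit is open in it, so the orbit contains a $k$-point. By the Noether-Deuring theorem, $Z$ is constant. This contradicts Lemma~\ref{lem-const}.
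\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-mult}]
Choose an admissible $z$ for which $\dim_K\End_K(G_z)$ is minimal. Suppose that $\varepsilon\neq0,1$ is an idempotent endomorphism of $G_z$.

For $\rho\in\varepsilon\cD(1-\varepsilon)$, formula \eqref{eq-delta} gives
\[
(z+\rho)^{p^e}=z^{p^e}+\delta_z^{p^e-1}(\rho).
\]
So $z+\rho$ is admissible, and there is an exact sequence of $K$-systems
\[
0\to\varepsilon G_z\to G_{z+\rho}\to(1-\varepsilon)G_z\to0.
\]
The middle term of a non-split extension has a smaller endomorphism algebra than the direct sum of the end terms. By minimality, the sequence splits.

A section has the form $x\mapsto x+hx$ with $h\in\varepsilon\cD(1-\varepsilon)$, and its $K$-linearity says that $\rho=-\delta_z(h)$. Hence $\delta_z$ maps $\varepsilon\cD(1-\varepsilon)$ onto itself, and so this space lies in $\cN$. By symmetry, so does $(1-\varepsilon)\cD\varepsilon$. Thus $\varepsilon$ is central modulo $\cN$, which contradicts Lemmas~\ref{lem-central} and \ref{lem-idem}.

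We have shown that $G_z$ is indecomposable. By (F1) it gives a point of $\Ind(r\bc)$ over $\overline K$. If $\Ind(r\bc)$ consisted of finitely many orbits over $k$, this point would lie in one of them, and $G_z$ would be constant. Lemma~\ref{lem-const} excludes this.
\end{proof}

\subsection{\dots and back by one step}

\begin{proof}[Proof of Theorem~\ref{thm-gap}]
Let $M$ be indecomposable of type $\bd$. Theorem~\ref{thm-access} gives a neighbor of type $\bd-\be_i=p^a\bc$. If $a=0$, this neighbor is indecomposable. If $a>0$, there are infinitely many indecomposables of type $\bc$, and $p^a\bc\in\mathcal V$ by Theorem~\ref{thm-mult}. As explained in Section~\ref{sec-field}, the result for the fields $\overline\F_p$ implies it for all algebraically closed fields.
\end{proof}

\section{The finite cases, and the case that remains}\label{sec-rest}

\subsection{Finitely many indecomposables}

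Induction on the length in Theorem~\ref{thm-access} gives the following.

\begin{corollary}
Let $k$ have characteristic $p$. If there are only finitely many indecomposable systems of length at most $(n-1)/p$, then all indecomposable systems of length at most $n$ are accessible.
\end{corollary}

This contains, in characteristic $p$, the theorem of \cite{b1} on representation-finite algebras. For $n\leq p$ the hypothesis is empty.

\subsection{Finite abelian groups}

Take $O=A=\mathbb Z/p^n$ in Theorem~\ref{thm-finite}. For given $n$ and all but finitely many primes $p$, every indecomposable abelian group of order $p^n$ with a chain of subgroups is accessible.

Some condition on the residue field is needed in Theorem~\ref{thm-finite}. Over $\F_2$, the indecomposable representation of length $5$ of the three subspace quiver has no indecomposable neighbor \cite{r2}.

\subsection{The case $\bd\equiv\be_i$ modulo $p$}

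We do not know whether one can always take $a=0$ in Theorem~\ref{thm-access}. Formula \eqref{eq-dl} does not remove the contributions of elements of $p$-power order. For instance, $x\mapsto x+1$ acts freely on the affine line but has trace $1$. In this case Theorem~\ref{thm-mult} still provides an indecomposable of type $\bd-\be_i$, but it need not be a neighbor of $M$. So Ringel's problem remains open here, while Theorem~\ref{thm-gap} holds without exception.

\begin{thebibliography}{99}

\bibitem{b1} K.~Bongartz, {\it Indecomposables over representation-finite algebras are extensions of an indecomposable and a simple}, Math. Z. 187 (1984), 75--80.

\bibitem{b2} K.~Bongartz, {\it On degenerations and extensions of finite dimensional modules}, Adv. Math. 121 (1996), 245--287.

\bibitem{b3} K.~Bongartz, {\it Indecomposables live in all smaller lengths}, Represent. Theory 17 (2013), 199--225.

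\bibitem{b4} K.~Bongartz, {\it Representation embeddings and the second Brauer-Thrall conjecture}, arXiv:1611.02017.

\bibitem{dl} P.~Deligne and G.~Lusztig, {\it Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

\bibitem{ik} M.~C.~Iovanov and G.~D.~Koffi, {\it On incidence algebras and their representations}, arXiv:1702.03356.

\bibitem{kac} V.~G.~Kac, {\it Root systems, representations of quivers and invariant theory}, Lecture Notes in Math. 996, Springer, 1983, 74--108.

\bibitem{ms} A.~Moore and M.~Schmidmeier, {\it The Swiss cheese theorem for linear operators with two invariant subspaces}, Proc. Amer. Math. Soc. 143 (2015).

\bibitem{rie} Ch.~Riedtmann, {\it Lie algebras generated by indecomposables}, J. Algebra 170 (1994), 526--546.

\bibitem{r1} C.~M.~Ringel, {\it Hall algebras}, Topics in Algebra, Banach Center Publ. 26 (1990), 433--447.

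\bibitem{r2} C.~M.~Ringel, {\it Indecomposables live in all smaller lengths}, Bull. London Math. Soc. 43 (2011), 655--660.

\bibitem{r3} C.~M.~Ringel, {\it The minimal representation-infinite algebras which are special biserial}, arXiv:1102.4064.

\bibitem{rota} G.-C.~Rota, {\it On the foundations of combinatorial theory I. Theory of M\"obius functions}, Z. Wahrscheinlichkeitstheorie 2 (1964), 340--368.

\bibitem{sm} S.~O.~Smal\o, {\it The inductive step of the second Brauer-Thrall conjecture}, Canad. J. Math. 32 (1980), 342--349.

\end{thebibliography}

\end{document}
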